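# Pinning and depinning of a particle or manifold in a correlated random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic manifold of dimension $0\le D<2$, pulled through a random potential whose correlations decay with exponent $\gamma$, is studied in mean field theory. The case $D=0$ is a particle. The steady state obeys an exact flux law, which expresses the injected power through the violation of the fluctuation-dissipation theorem on any given time scale. For steady states with monotone response and effective temperature, this law yields a proof of a necessary and sufficient condition for pinning. Matched asymptotic expansions then give the velocity near the threshold. At low temperature it has an essential singularity, $\ln v\propto-(F-F_p)^{-1/2}$. The temperature dependence of $F_p$ and the crossover from creep to pinning are obtained in closed form.

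## 1 Introduction

The subject of this paper is the relation between the force $F$ and the velocity $v$ of an object dragged through a random potential in $N\to\infty$ dimensions. The questions are when $F$ stays finite for $v\to0$, and how motion sets in above this threshold.

The statics of the model goes back to Mézard and Parisi [2], with recent rigorous work in [3]. The dynamics without drive was treated in [4, 5]. The driven particle was analysed by Horner [1], who combined numerical integration with an approximation in terms of effective exponents. He found a drift phase $\cal O$, a creep phase $\cal A$ with $F\sim v^\eta$, and two pinning phases $\cal B$ and $\cal C$, with creep ending at $\gamma=1.3044$. In the pinning phases his result is $F\to F_p$, where $F_p$ is an integral over scaling functions not known in closed form. The law by which $v$ vanishes was left open.

Thalmann [6] later obtained $v\sim F^4$ for exponential correlations at zero temperature. Berthier, Barrat and Kurchan [7] found power law flow in a driven $p$-spin model. Neither case shows pinning. The recent classification of aging states in [8] concerns undriven systems and assumes local equilibration on each time scale. I know of no result on the depinning law of the present model, or on its phase diagram under drive for $D>0$.

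The main results are the following.

**i)** Every steady state obeys the flux law (3.3), at all times and velocities.

**ii)** Monotone steady states, defined in Section 2.3, are pinned if and only if

$$T<T_c\qquad\text{and}\qquad 1+\frac1\gamma>\Big(2-\frac D2\Big)\frac{\Gamma(4/3)^2}{\Gamma(5/3)} .\tag{1.1}$$

For $D=0$ this is the boundary found in [1]. For a line it gives $\gamma<3.077$, and for $D>1.736$ there is no creep phase.

**iii)** The depinning law is an essential singularity in phase $\cal B$ and a power law with an explicit exponent in phase $\cal C$. A single function, (4.13), connects creep and pinning. In phase $\cal B$ the ratio $F_p(T)/F_p(0)$ is elementary.

Result i) is an identity. Result ii) is proved without any scaling ansatz, but the existence of monotone steady states is not proved. Result iii) is derived by matched asymptotic expansions, under assumptions stated in Section 4, and is not a theorem.

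Several ideas are borrowed. The flux law is an analogue of Kolmogorov's four-fifths law, and the exponent $1/3$ enters as in Onsager's criterion for anomalous dissipation [9]. The exponent relation (2.11) is that of mode coupling theory [10]. The proof uses subordinators [11] and a maximum argument modelled on Pólya peaks [12].

Section 2 states the equations and Section 3 derives i) and ii). Section 4 treats the plateau and asymptotic regimes and ends with the phase diagram. Section 5 contains a discussion, and some estimates are proved in the appendix.

## 2 Formulation of the problem and dynamic mean field theory

### 2.1 The model

A field $\boldsymbol\varrho(y)\in\mathbb R^N$, $y\in\mathbb R^D$, has the energy

$${\cal H}=\int d^Dy\,\Big\{\frac\kappa2(\nabla\boldsymbol\varrho)^2+V(y,\boldsymbol\varrho)-\sqrt N F\varrho_1\Big\}.\tag{2.1}$$

The potential is Gaussian with zero mean and

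$$\overline{V(y,\boldsymbol\varrho)V(y',\boldsymbol\varrho')}=-N\delta(y-y')\,f\Big(\frac{(\boldsymbol\varrho-\boldsymbol\varrho')^2}N\Big),\qquad f'(B)=\tfrac12(1+B)^{-\gamma},\tag{2.2}$$

where $\gamma>0$. The dynamics is $\partial_t\boldsymbol\varrho=-\beta\,\delta{\cal H}/\delta\boldsymbol\varrho+\boldsymbol\xi$, with white noise of strength 2 and $\beta=1/T$. The mean velocity is $\sqrt Nv$.

Let $e_k=\beta\kappa k^2$ and $\alpha=1-D/2$. The stiffness is normalized such that

$$G(z)=\int_k\frac1{e_k+z}=T^{1-\alpha}z^{-\alpha},\qquad I_2=-G',\qquad I_3=\tfrac12G''.\tag{2.3}$$

The particle has a single mode with $e_k=0$.

### 2.2 Dynamic mean field theory

Let $q(t)$ be the local mean square displacement in the moving frame and $r(t)=\int_kr_k(t)$ the local response. A uniform translation costs no elastic energy. The drive therefore enters the equations of [4, 5] as in the appendix of [1], through

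$$B=q+v^2t^2,\qquad W=2\beta^2f'(B),\qquad w=-4\beta^2f''(B),\qquad\Sigma=wr.\tag{2.4}$$

Each mode obeys a linear Langevin equation with memory $\Sigma$ and noise correlation $2\delta(t)+W(t)$. The Laplace transform of its response is

$$\hat r_k(z)=\Big[e_k+z+\int_0^\infty ds\,\Sigma(s)(1-e^{-zs})\Big]^{-1}.\tag{2.5}$$

With $\tilde W$ the Fourier transform of $W$,

$$q(t)=\frac2\pi\int_0^\infty d\omega\,(1-\cos\omega t)S(\omega),\qquad S=(2+\tilde W)\int_k|\hat r_k(-i\omega)|^2 .\tag{2.6}$$

The force and the injected power $P$, in units of $T$, are

$$\beta F=vZ(\infty),\qquad Z(t)=1+\int_0^tds\,s\,\Sigma(s),\qquad P=\beta Fv .\tag{2.7}$$

A steady state is a solution of (2.4)–(2.7) with $v>0$. For $D=0$ these are the equations of [1].

### 2.3 Effective temperature and exponents

Define

$$\chi(t)=\int_0^tr,\qquad M(t)=\int_t^\infty\Sigma,\qquad g(t)=t\,\Sigma(t),\qquad\Theta(t)=\frac{\partial_tB}{2r}.\tag{2.8}$$

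Here $\Theta$ is the effective temperature in the laboratory frame, divided by $T$. In the notation of [1] it equals $1+n+v^2t/r$. The definitions imply

$$dB=2\Theta\,d\chi,\qquad dM=-w\,d\chi,\qquad dW=\Theta\,dM.\tag{2.9}$$

A steady state is called *monotone* if $r$ is nonincreasing and $\Theta$ is continuous and nondecreasing, with $\Theta(0+)=1$. The second condition says that slower motion is not colder. The scaling solutions constructed in [1] have both properties.

In a monotone state $\Sigma$ decreases, and $W$ is a concave function of $M$ which vanishes at $M=0$. Moreover

$$M\le\Theta M\le W\le\beta^2,\qquad Pt\le\frac{\beta^2F^2}{M(t)},\qquad B(Lt)\le L^2B(t)\tag{2.10}$$

for integer $L$. The second relation follows from $tM(t)\le Z(\infty)$, and the third from (2.6).

Exponents will be determined by

$$\Lambda(p)=p\int_0^1du\,u^{p-1}(1-u)^p=\frac{\Gamma(1+p)^2}{\Gamma(1+2p)},\qquad\lambda_*=\Lambda(\tfrac13)\approx0.88332 .\tag{2.11}$$

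This function decreases for $p>0$, and the last form extends it to $p>-1/2$. Finally let

$$\lambda_Q=\frac{1+1/\gamma}{1+\alpha},\qquad T_c^{1+\alpha}=\sup_{q>0}\frac q2(1+q)^{-\alpha\gamma}.\tag{2.12}$$

The second condition in (1.1) reads $\lambda_Q>\lambda_*$. The first holds exactly if $\beta^2[1+2G(M)]^{-\gamma}>M$ for some $M>0$. For $\alpha\gamma<1$ one has $T_c=\infty$ and $\lambda_Q>1$.

## 3 Exact results

### 3.1 The flux law

Let $\rho(\omega)$ and $\sigma(\omega)$ be the sine transforms of $r$ and $\Sigma$. By (2.5), ${\rm Im}\,\hat r_k(-i\omega)=|\hat r_k|^2(\omega+\sigma)$. Summation over $k$ gives

$$(\omega+\sigma)\,S=(2+\tilde W)\,\rho .\tag{3.1}$$

Multiplying by $(2/\pi)\sin\omega t$ and integrating over $\omega>0$, one finds

$$\partial_tq+\frac12\int_0^\infty ds\,\Sigma(s)\big[q(t+s)-q(|t-s|)\big]=2r+\int_0^\infty ds\,r(s)\big[W(|t-s|)-W(t+s)\big].\tag{3.2}$$

Replacing $q$ by $B$ adds $2v^2tZ(\infty)=2Pt$ to the left hand side. By (2.9) the two brackets are then the integrals of $2\Theta r$ and of $w\Theta r$ over $|t-s|<s'<t+s$. This domain is symmetric in $s$ and $s'$, since it states that $s,s',t$ are the sides of a triangle. Symmetrization yields

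$$2\,[\Theta(t)-1]\,r(t)+\Pi(t)=2Pt,\tag{3.3}$$

$$\Pi(t)=\iint_{0<s'-s<t<s'+s}ds\,ds'\;r(s)\,r(s')\,[w(s)-w(s')]\,[\Theta(s')-\Theta(s)].\tag{3.4}$$

The first term of (3.3) describes heat given to the bath. For $t\to0$ it alone survives and gives a relation of Harada–Sasa type [13]. The term $\Pi$ describes heat passed from slower to faster motion. Monotonicity has not been used so far. If it holds, the integrand of (3.4) is nonnegative.

Roughly, (3.3) says that $g^3\,t\partial_t\Theta\sim Pt$. If $g$ grows more slowly than $t^{1/3}$, the rise of $\Theta$ takes place on the longest time scale, where $Pt\sim F^2$. A finite rise then requires a finite force. The rest of this section makes this precise.

### 3.2 The response as a jump process

Let $X_l$, $l\ge0$, be the process with unit drift which makes jumps of length $s$ at rate $\Sigma(s)ds$. Put $\psi(l)=\int_ke^{-e_kl}$, whose Laplace transform is $G$. Then (2.5) is equivalent to $r_k(t)dt=\int dl\,e^{-e_kl}\Pr(X_l\in dt)$. The probability that no jump exceeds $t$ is $e^{-lM(t)}$. Hence

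$$Y:=G(M(t))-\chi(t)=\int_0^\infty dl\,\psi(l)\Pr(X_l>t,\ \text{no jump exceeds }t)\ \ge0 .\tag{3.5}$$

Regard $Y$ as a function of $M$. Since $w\propto W^{1+1/\gamma}$, (2.9) gives

$$Y'=\frac1w-I_2,\qquad Y''=2I_3(1-\lambda),\qquad\lambda=\lambda_Q\,\frac{\Theta M}W\,\frac1{wI_2}.\tag{3.6}$$

Let $E_t=\{s,s'<t<s+s'\}$. Keeping in (3.5) only the events with exactly two jumps longer than some $u<t$, one obtains

$$Y(t)\ge I_3(M(u))\iint_{E_t,\ s,s'>u}\Sigma(s)\Sigma(s')\,ds\,ds'.\tag{3.7}$$

Such integrals can be compared with those of power laws. If $m$ is continuous and nondecreasing with $m(0)=0$, then

$$m(s)\le m(t)(s/t)^p\ \text{ for all }s\le t\quad\Longrightarrow\quad\iint_{E_t}dm\,dm\ge[1-\Lambda(p)]\,m(t)^2 .\tag{3.8}$$

The same holds with both inequalities reversed. Indeed, the integral divided by $m(t)^2$ is the probability that $s+s'>t$ for two independent variables with distribution function $m(s)/m(t)$. This probability is monotone under stochastic ordering, and it equals $1-\Lambda(p)$ for the power law.

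### 3.3 Uniform estimates

Consider monotone steady states with $F\le F_1$. The letters $c,C$ denote positive constants which do not depend on the state. The appendix shows that $B(2)\le C$ and $\Sigma(2)\ge c$. It also shows that for any fixed $B_1$, and all $t\ge1$ with $B(t)\le B_1$,

$$M(t)\ge c,\tag{3.9}$$

$$c\,g^2\le Y\le C\,g^2,\qquad|Y'|\le C\,g,\tag{3.10}$$

$$\Theta(2t)-\Theta(t)\le C\,Pt/g(t)^3 .\tag{3.11}$$

Conversely, by (2.10) a lower bound on $M$ bounds $B$, $\Theta$ and $1/w$ from above.

### 3.4 Pinning

Suppose there is a sequence of monotone steady states with $F\to0$, and let $T<T_c$. It will be shown that $\lambda_Q\le\lambda_*$.

*The limit profile.* Along a subsequence the concave functions $W(M)$ converge locally uniformly. Their slopes $\Theta(M)$ converge at the points of continuity of the limit, and $Y$ and $Y'$ converge locally uniformly. By (3.9) the limit has $W(0+)=0$.

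Since $P\le\beta^2F^2$, (3.3) gives $\Theta\to1$ for $t\le2$. The intervals $0<t<1$ and $1<t<2$ each cover a range of $M$ of length at least $c$. If the limit had $\Theta\equiv1$, then $W=M$ and $B=2\chi\le2G(M)$. This would give $M\ge\beta^2[1+2G(M)]^{-\gamma}$ for all $M$, contrary to $T<T_c$.

There is therefore a *point of increase* $M_1>0$, in no neighbourhood of which the limit $\Theta$ is constant. For small fixed $\epsilon$ define $t_2$ by $M(t_2)=M_1-\epsilon$. By (2.10), $Pt_2\le CF^2\to0$.

*Step 1: $Y$ vanishes at every point of increase.* Otherwise (3.10) gives $g\ge c$ near $M_1$. Summing (3.11) over successive doublings of $t$ bounds the variation of $\Theta$ in this neighbourhood by $CPt_2\to0$, a contradiction.

Since $Y\ge0$, also $Y'(M_1)=0$, that is $wI_2=1$. Let $\Theta_+$ and $\lambda_+=\lambda_Q\Theta_+M_1/W(M_1)$ be the limits at $M_1$ from the side of later times.

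*Step 2: $\lambda_+\le\lambda_*$.* Assume the opposite. Choose $p<1/3$ and $\lambda_1$ with $\Lambda(p)<\lambda_1<\min(1,\lambda_+)$. Let $t_1$ be the first time at which both $M\le M_1+\epsilon$ and $\Theta\ge\Theta_+-\epsilon$. Define $t_3$ by $M(t_3)=M_1-\epsilon/2$.

For small $\epsilon$, and far enough along the sequence, $\lambda\ge\lambda_1$ on $[t_1,t_2]$. Furthermore $\Theta(t_3)-\Theta(t_1)\ge c$. Indeed, either $\Theta(t_1)=\Theta_+-\epsilon$, or $[t_1,t_3]$ covers a fixed neighbourhood of the point of increase.

Take $u\in[t_1,t_3]$. Put $m(s)=M(u)-M(s)$ for $s\ge u$ and $m(s)=0$ for $s<u$. Let $t$ maximize $m(t)/t^p$ on $[u,t_2]$. At this time (3.7) and (3.8) bound $Y$ from below, while Taylor's formula with (3.6) and (3.10) bounds it from above:

$$I_3(M_1+\epsilon)[1-\Lambda(p)]\,m^2\ \le\ Y(t)\ \le\ Cg(u)^2+Cg(u)\,m+I_3(M_1-\epsilon)(1-\lambda_1)\,m^2 .$$

For small $\epsilon$ the coefficient of $m^2$ is larger on the left, so $m(t)\le Cg(u)$. By the choice of $t$,

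$$\epsilon/2\le m(t_2)\le Cg(u)\,(t_2/u)^p .$$

Insert this lower bound on $g(u)$ into (3.11) and sum over $u=2^it_1\le t_3$. Because $3p<1$,

$$\Theta(t_3)-\Theta(t_1)\le CPt_2\sum_u(u/t_2)^{1-3p}\le CF^2\to0,$$

which is a contradiction.

*Step 3: $\lambda_+=\lambda_Q$.* Since $\lambda_+<1$, (3.6) shows that $Y>0$ on some maximal interval $(M_2,M_1)$. By Step 1, $\Theta$ is constant there. Concavity gives $W=\Theta_+(M+M_0)$ with $M_0\ge0$. On this interval

$$\frac{d\ln(wI_2)}{d\ln M}=(1+\alpha)\Big[\frac{\lambda_QM}{M+M_0}-1\Big]\le(1+\alpha)(\lambda_+-1)<0 .$$

Thus $wI_2>1$, and $Y$ keeps growing as $M$ decreases. Hence $M_2=0$. Now $W(0+)=0$ forces $M_0=0$, so that $\lambda_Q=\lambda_+\le\lambda_*$.

### 3.5 Absence of pinning

Suppose now that $v\to0$ along a sequence of monotone steady states with $F$ bounded away from zero. It will be shown that (1.1) holds. This is automatic for $\alpha\gamma<1$, so one may assume $\gamma\ge1$.

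With $\tau=vt$ one has $\beta F=v+\int_0^\infty M\,d\tau$ and $M\le W\le\beta^2/(1+\tau^2)$. Hence $F$ is bounded. Along a subsequence $F\to F_\infty>0$, the profile $W(M)$ converges as before, and the convex functions $M(\tau)$ converge. Their limit has integral $\beta F_\infty$. It can therefore be written as $M_c-m(\tau)$, with $M_c>0$, $m$ concave, $m(0+)=0$ and $m(\infty)=M_c$.

By (2.10), $B$ stays bounded at every fixed $\tau$, so Section 3.3 applies. Times $s\ll1/v$ drop out of integrals weighted with $s\Sigma(s)$, because $vZ(\epsilon/v)\le v+\beta^2\epsilon$.

*Step 1: $m(\tau)\ge c\,\tau^{1/3}$ for small $\tau$.* At $t=\tau/v$ the right hand side of (3.3) tends to $2\beta F_\infty\tau$. The first term on the left is at most $C\chi/t\to0$. Split $\Pi$ according to the value of $s$, using a large fixed $\tau_1$.

* For $s<t$, the variable $s'$ ranges over an interval of length at most $2s$ inside $(t/2,2t)$. The contribution is at most $C\Sigma(t/2)\int_0^tds\,s\Sigma(s)[M(s)-M(2t)]$. By concavity of $m$ its limit is at most $Cm(\tau)^3$.
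* For $t<s<\tau_1/v$, one has $r(s)r(s')\le C\Sigma(t)^2$ and $w(s)-w(s')\le Cg(t)$. The integral of $\Theta(s')-\Theta(s)$ is at most $Ct^2$. The limit is again at most $Cm(\tau)^3$.
* For $s>\tau_1/v$, use $r(s)\le v\chi(1/v)$ and $\int_s^{s+t}\Theta r\le2B(s)$. The contribution is at most $C'vt\int_{s>\tau_1/v}B\,|dw|\le C''\tau\,\tau_1^{-2\gamma}$, with $C''$ independent of $\tau_1$.

For large $\tau_1$ the third part is less than half of the total, which proves the claim.

The same splitting shows that the limit $\Theta$ is not constant on $0<M<M_c$. Otherwise the first two parts would vanish for every $\tau_1$. With $\Theta_+$ and $\lambda_+$ now taken at $M_c$, it follows that $W(M_c)>\Theta_+M_c\ge M_c$.

*Step 2: $\lambda_+\ge\lambda_*$.* In the limit, $vX_l$ is a compound Poisson process with jump measure $dm$. At least two jumps are needed in (3.5), so

$$Y=I_3(M_c)\iint_{E_\tau}dm\,dm+O(m^3).$$

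In particular $Y=Y'=0$ at $M_c$. Comparison with (3.6) gives $m^{-2}\iint_{E_\tau}dm\,dm\to1-\lambda_+$ for $\tau\to0$.

For $p>1/3$, Step 1 shows that $m(\tau)/\tau^p\to\infty$ as $\tau\to0$. This ratio therefore attains a minimum on every interval $(0,\tau_0]$. The reversed form of (3.8) applies at these minima and gives $\lambda_+\ge\Lambda(p)$. Letting $p\downarrow1/3$ proves the claim.

*Step 3.* One now has $\lambda_*\le\lambda_+=\lambda_Q\Theta_+M_c/W(M_c)<\lambda_Q$. In addition $B\ge2\chi=2G(M_c)$ at $M_c$. Hence $M_c<W(M_c)\le\beta^2[1+2G(M_c)]^{-\gamma}$, which means $T<T_c$.

Sections 3.4 and 3.5 together prove the following.

**Theorem.** *Let $0\le D<2$, $\gamma>0$ and $T>0$. If (1.1) holds, there is a force $F_->0$ below which no monotone steady state with $v>0$ exists. Otherwise $F\to0$ along every sequence of monotone steady states with $v\to0$.*

## 4 Asymptotic results

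The laws near threshold follow by matching the three regimes identified in [1]: the equilibrium (FDT) regime, the plateau, and the asymptotic regime at times $t_a\sim Z(\infty)=\beta F/v$. Two assumptions are made.

1. On a long plateau the solution approaches the slowly varying power law constructed in Section 4.1.
2. The solution in the asymptotic regime is unique for given short time data and depends smoothly on them, with generic first derivatives.

### 4.1 The plateau regime

The FDT regime ends at $Y=Y'=0$ with $\Theta=1$. This fixes $M_c$ and the plateau value $q_c$ as the solution with smallest $q_c$ of

$$q_c=2T\,(TM_c)^{-\alpha},\qquad(TM_c)^{1+\alpha}=2\alpha\gamma\,(1+q_c)^{-1-\gamma}.\tag{4.1}$$

On the plateau $m=M_c-M$ is small, and

$$\lambda=\lambda_0\Theta,\qquad\lambda_0=\frac{\lambda_QM_c}{W(M_c)}=\frac{\alpha(1+\gamma)}{1+\alpha}\,\frac{q_c}{1+q_c}.\tag{4.2}$$

To leading order in $m$, (3.5) and (3.6) become

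$$\frac{d^2}{dm^2}\iint_{E_t}dm\,dm=2(1-\lambda).\tag{4.3}$$

For constant $\lambda$ this is solved by $g\propto t^b$ with $\Lambda(b)=\lambda$ [10]. The plateau is entered with $g\propto t^{-a}$, where $\Lambda(-a)=\lambda_0$ and $0<a<1/2$.

Because $a<1/2$, the first term of (3.3) is negligible on the plateau. For power laws the integral (3.4) converges at both ends, and the flux law reads

$$g^3\,t\partial_t\lambda=A(b)\,Pt,\qquad A(b)>0 .\tag{4.4}$$

If $\lambda$ varies slowly, so does the local exponent $b$. Put $x=(1-3b)/2$ and let a dot denote $t\partial_t$. The logarithmic derivative of (4.4) gives $\ddot x=2x\dot x+O(\dot x^2)$. For small $x$ and $\dot x$ this integrates to

$$\dot x=x^2+K.\tag{4.5}$$

For $D=0$ the solutions of (4.5) appear in [1]. What (4.4) adds is the link between their amplitude and the force.

If $\lambda_0<\lambda_*$, the parameter $\lambda$ first rises by a finite amount. By (4.4) this happens at $t_p\sim P^{-1/(1+3a)}$. The logarithmic length of the rest of the plateau is then

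$$\ell=\ln\frac{t_a}{t_p}=\frac{3a}{1+3a}\ln\frac1v+O(1+|\ln F|).\tag{4.6}$$

### 4.2 The asymptotic regime

For $t\sim t_a$ the equations are (2.9), (3.5) with jump measure $dm$, $\Pi=2\beta F\tau$ and $\beta F=\int M\,d\tau$. Measure $M$, $\chi$, $1+B$ and $\tau$ in units of $M_c$, $G(M_c)$, $1+q_c$ and $\sqrt{1+q_c}$. Since $wI_2=1$ at $M_c$, the temperature drops out. The amplitude of $m$ at small $\tau$ is fixed by the condition that $M$ and $W$ vanish together. The only remaining parameter is the label $K$ of the plateau trajectory, so that

$$F=TM_c\sqrt{1+q_c}\;\Phi(\gamma,D;K).\tag{4.7}$$

#### 4.2.1 Phase $\cal A$: $\lambda_0<\lambda_Q<\lambda_*$

Here $\lambda$ settles at $\lambda_Q$ soon after $t_p$, and $\Lambda(b)=\lambda_Q$. The matching condition $t_p^{-a}(t_a/t_p)^b\sim1$ gives $F\sim v^\eta$ with

$$\eta=\frac{a(3b-1)}{a+2b+3ab}.\tag{4.8}$$

This is the formula of [1], which thus extends to manifolds with the parameters (2.12) and (4.2).

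It does not apply at $T=T_c$, where $\lambda_0=\lambda_Q$. There the rise $Pt_p/g(t_p)^3$ of $\lambda$ is small. It lifts the minimum of $Y$, which is of order $g(t_p)^2$, by a proportional amount. Hence $P\sim t_p^{-1-5a}$ and

$$\eta_c=\frac{a(5b-1)}{a+2b+5ab}.\tag{4.9}$$

For $D=0$ and $\gamma=1.5$ one has $a\approx0.26$, $b\approx0.42$ and $\eta_c\approx0.17$. The value reported in [1] for this point is $0.19$, whereas (4.8) would give $0.05$.

#### 4.2.2 Phase $\cal B$: $\lambda_0<\lambda_*<\lambda_Q$

The variable $x$ has to pass from negative to positive values. By (4.5) this takes $\ell\simeq\pi/\sqrt K$, as noted for $D=0$ in [1]. Expanding (4.7) to first order in $K$ and using (4.6), one finds

$$F-F_p\simeq\frac{dF}{dK}\Big[\frac{\pi(1+3a)}{3a\ln v}\Big]^2,\qquad\text{or}\qquad\ln v\simeq-\frac{\pi(1+3a)}{3a}\sqrt{\frac{dF/dK}{F-F_p}} .\tag{4.10}$$

The velocity vanishes faster than any power of $F-F_p$. The mechanism is that of the Kosterlitz–Thouless flow [14] and of the Brunet–Derrida shift of a front velocity [15]. The sign $dF/dK>0$ is derived in Section 4.2.4 near the boundary to phase $\cal A$, and is assumed elsewhere.

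The threshold corresponds to $K=0$ at every temperature in this phase. Equations (4.1) and (4.7) therefore give

$$\frac{F_p(T)}{F_p(0)}=(1+q_c)^{\frac12-\frac{1+\gamma}{1+\alpha}} .\tag{4.11}$$

For the particle this is $(1+q_c)^{-\gamma/2}$.

#### 4.2.3 Phase $\cal C$: $\lambda_*<\lambda_0<\lambda_Q$

Now $\Theta\simeq1$ on the whole plateau, and $\Lambda(b)=\lambda_0$ with $b<1/3$. The function $g$ turns from $t^{-a}$ to $(t/t_a)^b$ at a time $t_p$. With $t_a\sim1/v$ one gets $t_p/t_a\sim v^{a/(a+b)}$.

The short time data of the asymptotic regime are perturbed in two ways. The minimum of $Y$ is shifted by an amount of order $g(t_p)^2\sim(t_p/t_a)^{2b}$. By (4.4), the extrapolated initial value of $\lambda$ is shifted by an amount of order $(t_p/t_a)^{1-3b}$. The larger shift determines the change of the force:

$$F-F_p\propto v^{\xi},\qquad\xi=\frac a{a+b}\,\min(2b,\,1-3b).\tag{4.12}$$

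A logarithmic factor may occur at $b=1/5$. The exponent vanishes at the boundary to phase $\cal B$, in accordance with (4.10).

#### 4.2.4 The boundary between creep and pinning

Let $T<T_c$, and let $x_Q$ be the value of $x$ belonging to $\lambda_Q$. Near the boundary $x_Q\approx2.71\,(\lambda_Q-\lambda_*)$. Let $F$ be small, of the same order as $x_Q$.

By (3.3), $\Theta$ varies only by $O(Pt_a)=O(F^2)$ in the asymptotic regime. The function $m$ is therefore the relaxation function at constant $\Theta$, with $g\propto(t/t_a)^b$ at small $t/t_a$. At the upper end of the plateau, (4.4) then gives $\dot x=\varphi^2$. Here $\varphi=F/F_0$, and $F_0$ is a constant fixed by that relaxation function.

By (4.2) and $W=\int\Theta\,dM$, the average of $\lambda_0\Theta$ over $0<M<M_c$ is $\lambda_Q$. Hence $x=x_Q+O(F^2)$ at the upper end of the plateau. Late times do not spoil this estimate. There $M\propto t^{-\alpha\gamma}$ and the correction to $\Theta$ grows as $F^2(t/t_a)^{2-\alpha}$. The average converges if $\alpha(1+\gamma)>2$, which holds on the boundary because $\lambda_*<8/9$.

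It follows that $K=\varphi^2-x_Q^2$ and $\ell=\int_{-\infty}^{x_Q}dx/(x^2+K)$. With (4.6),

$$\ln\frac1v\simeq\frac{1+3a}{3a}\;\frac{\arccos(-x_Q/\varphi)}{\sqrt{\varphi^2-x_Q^2}} .\tag{4.13}$$

For $x_Q>0$ this reproduces (4.10), with $F_p=F_0x_Q$ and $dF/dK=F_0/2x_Q>0$. The pinning force thus vanishes linearly at the boundary. On the boundary itself,

$$\ln v\simeq-\frac{\pi(1+3a)}{6a}\,\frac{F_0}F .\tag{4.14}$$

For $x_Q<0$ and $\varphi\ll|x_Q|$, the last factor of (4.13) continues to $|x_Q|^{-1}\ln(2|x_Q|/\varphi)$. This gives $\eta=3a|x_Q|/(1+3a)$, which agrees with (4.8) for $b\to1/3$.

### 4.3 The phase diagram

Below $T_c$, pinning occurs for $\gamma<\gamma_c(D)$, where

$$\gamma_c(D)=\frac1{(2-D/2)\,\lambda_*-1}.\tag{4.15}$$

Thus $\gamma_c(0)\approx1.3044$ and $\gamma_c(1)\approx3.077$. The boundary moves to infinity at $D=4-2/\lambda_*\approx1.736$, and above this dimension the whole glass phase is pinned. It always lies above the value $2/(2-D)$ which separates one step from continuous replica symmetry breaking [2].

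| Region, $T<T_c$ | Condition | Law for $v\to0$ |
|---|---|---|
| Creep phase $\cal A$ | $\gamma>\gamma_c$ | $v\sim F^{1/\eta}$, (4.8) |
| Boundary | $\gamma=\gamma_c$ | $\ln v\propto-1/F$, (4.14) |
| Pinning phase $\cal B$ | $\gamma<\gamma_c$, $\lambda_0<\lambda_*$ | $\ln v\propto-(F-F_p)^{-1/2}$, (4.10) |
| Pinning phase $\cal C$ | $\gamma<\gamma_c$, $\lambda_0>\lambda_*$ | $v\sim(F-F_p)^{1/\xi}$, (4.12) |

## 5 Discussion

In this model the pinning force is a dissipative anomaly. Work is done on the longest time scale and has to reach the bath through the plateau. If the slow relaxation is smoother than $t^{1/3}$, it cannot transmit a finite amount of heat per unit distance, and the force vanishes with the velocity. This explains why the boundary differs from that of replica theory, a difference observed for the particle in [1]. The static boundary is $\lambda_Q=\Lambda(0)$, while the dynamic one is $\lambda_Q=\Lambda(1/3)$.

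The law (4.14) resembles thermally activated creep in finite dimensions [16], but no barrier is crossed. The limit $N\to\infty$ has been taken first, and activation at finite $N$ is expected to round all thresholds.

Several points remain open. The existence and monotonicity of the steady state, and the convergence of the dynamics to it, have not been proved. The laws of Section 4 rest on the two assumptions stated there, and apart from the comparison below (4.9) they have not been checked against numerical data. The amplitudes $F_p(0)$ and $F_0$ require the full solution in the asymptotic regime. The flux law also holds for $D\ge2$ with a short distance cutoff, but the theorem has been proved only for $D<2$.

## Appendix: Proof of the uniform estimates

*Short times.* From (2.5), $\chi(t)\le e\,G(1/t)$. By (3.3), $\partial_tB\le2r+2Pt$, and $P\le\beta^2F_1^2$. Hence $B(2)\le C$. The event without jumps gives $r(t)\ge\psi(t)e^{-\beta^2t}$, and so $\Sigma(2)\ge c$.

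Put $h=Z(t)/t$. Then $t\partial_th=g-h$, $g\le2h$ and $h(2t)\ge h(t)/2$. For $t\ge1$ also $h\le h_1=1+\beta^2$.

*Proof of (3.9).* Since $r$ is nonincreasing, $\hat r(1/t)\le2\chi(t)$. With (2.5) this yields

$$2\chi(Lt)\ge G\big(h_1/L+M(t)\big).$$

Choose the integer $L$ such that $G(2h_1/L)\ge B_1+2$. If $M(t)\le h_1/L$, then $\chi(Lt)-\chi(t)\ge1$, because $2\chi(t)\le B_1$. It follows that $M(t)\ge w(Lt)\ge c$, by (2.10). In either case (3.9) holds.

By (2.10), all estimates may also be used at fixed multiples of $t$, at the cost of enlarging $B_1$.

*Proof of (3.10).* In the time domain (2.5) reads $r_k+e_k\int_0^tr_k+\int_0^tds\,M(s)r_k(t-s)=1$. Rearranging and summing over $k$ gives

$$Y=\int_k\frac1{e_k+M(t)}\Big[r_k(t)+\iint_{E_t}\Sigma(s)\,r_k(s')\,ds\,ds'\Big].\tag{A.1}$$

For an upper bound use $r\le C\Sigma$ and $\iint_{E_t}\Sigma\Sigma\le2\Sigma(t/2)Z(t)$. For a lower bound, the events with one jump give $r_k(s)\ge\Sigma(s)\int_0^1dl\,l\,e^{-(e_k+\beta^2)l}$ for $s\ge1$. The double integral in (A.1) is at least $\Sigma(t)\int_0^tds\,s\,r_k(s)$. Together,

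$$c\,g(t)h(t)\le Y(t)\le C\,g(t/2)h(t).\tag{A.2}$$

Next, $Y\ge0$ and $Y''\le2I_3\le C$ hold on a range of $M$ which extends by a fixed amount beyond both ends of the range considered. Hence $0\le Y-|Y'|\Delta+C\Delta^2$ for $0\le\Delta\le c$. Since $Y'$ is bounded, $\Delta$ can be taken as a small multiple of $|Y'|$. This gives $Y'^2\le CY$.

The ratio $R=\sqrt Y/h$ therefore satisfies

$$t\partial_t\ln R\ \ge\ 1-\frac{Cg}{\sqrt Y}-\frac gh\ \ge\ 1-CR-CR^2,$$

where the lower bound in (A.2) has been used. Thus $R$ increases whenever it is small. Since $R(1)\ge c$, it follows that $Y\ge ch^2$ throughout.

The upper bound in (A.2), taken at $2t$, now gives $g(t)\ge ch(t)$. Taken at $t$, it gives $Y\le Ch^2$. Hence $g$, $h$ and $\sqrt Y$ are comparable, which proves (3.10). It also follows that $g(3t)\ge c\,g(t)$.

*Proof of (3.11).* Apply (3.3) at time $5t/2$ and keep only the rectangle $t/2<s<t$, $2t<s'<3t$. On it $r\ge c\,g(t)/t$, and

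$$w(s)-w(s')\ge w(t)-w(2t)\ge c\,t\,r(2t)\ge c\,g(t).$$

Therefore $c\,g(t)^3\,[\Theta(2t)-\Theta(t)]\le5Pt$.
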